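# A Short Proof of the Density Theorem for Low Lying Zeros

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In [ILS1] Iwaniec, Luo and Sarnak determined, under the Generalized Riemann Hypothesis (GRH), the density of zeros close to $s=\frac12$ in three families of automorphic $L$-functions. In their range of test functions the Kloosterman sums in the Petersson formula contribute to the limit. Most of their proof goes into extracting this non-diagonal term, once for each family. Here we obtain it for all three by one short argument.

Write $H_k^*(N)$ for the set of normalized newforms of even weight $k$ on $\Gamma_0(N)$, and $\epsilon_f$ for the root number of $f$. The families are these.

(1). $\mathcal F_K^\pm$: all $F=f\in H_k^*(1)$ with $k\le K$ and $\epsilon_f=i^k=\pm1$. The conductor is $c_F=k^2$, and $K\to\infty$.

(2). $\mathcal F_N^\pm$: all $F=f\in H_k^*(N)$ with $\epsilon_f=\pm1$, where $k\ge2$ is fixed. The conductor is $c_F=N$, and $N\to\infty$ through primes.

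(3). $\mathcal F_{\mathrm{sym}^2}$: all $F=\mathrm{sym}^2f$ with $f\in H_k^*(1)$ and $k\le K$. The conductor is $c_F=k^2$, and $K\to\infty$.

For an even Schwartz function $\phi$ put $\hat\phi(\xi)=\int\phi(x)e(-x\xi)\,dx$, where $e(x)=e^{2\pi ix}$, and

$$D(F,\phi)=\sum_{\gamma}\phi\Big(\frac{\gamma\log c_F}{2\pi}\Big).\tag{1}$$

Here $\frac12+i\gamma$ runs over the nontrivial zeros of $L(s,F)$. The densities predicted by Katz and Sarnak [KS] are

$$W^+=1+\frac{\sin2\pi x}{2\pi x},\qquad W^-=\delta_0+1-\frac{\sin2\pi x}{2\pi x},\qquad W^{Sp}=1-\frac{\sin2\pi x}{2\pi x}.$$

**Theorem 1**: Assume GRH for the Dirichlet $L$-functions, for $L(s,f)$ and for $L(s,\mathrm{sym}^2f)$. Then

$$\lim\frac1{\#\mathcal F}\sum_{F\in\mathcal F}D(F,\phi)=\int_{-\infty}^\infty\phi(x)W(x)\,dx$$

in each of the following cases:

(a) $\mathcal F=\mathcal F_K^\pm$ or $\mathcal F_N^\pm$, $W=W^\pm$, and $\hat\phi$ is supported in $(-2,2)$;

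(b) $\mathcal F=\mathcal F_{\mathrm{sym}^2}$, $W=W^{Sp}$, and $\hat\phi$ is supported in $(-\frac32,\frac32)$.

**Remarks**:

(A). This contains Theorem 1 of [ILS1], where the range in (b) is $(-\frac43,\frac43)$. The wider range is not new. It appears in the journal version [ILS2], which also allows squarefree levels.

(B). The main simplification is as follows. Let $Q$ be the size of the conductors. Once the primes $p$ have been distributed over residue classes, the non-diagonal term is exactly a linear combination of dilates of one function $M(p/Q)$, which contains no arithmetic. The test function depends on $\log p/\log Q$, so in the limit it does not distinguish these dilates. Only two numbers survive. One is the sum of the coefficients, an Euler product whose factors all equal $1$ or $0$. The other is the logarithmic mean of $M$, which comes from the harmonic series in case (a) and from the trapezoidal rule in case (b). This replaces the three evaluations (57)–(58), (85)–(107) and (160)–(163) of [ILS1].

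The error terms also have a common treatment. It needs no sums of Kloosterman sums against characters, no truncation of the moduli, and no lower bound for $L(1,\mathrm{sym}^2f)$.

(C). We quote no result of [ILS1] or [ILS2], but we keep their outer framework: the explicit formula, the Petersson formula, Fourier summation over the weight (see also [Iw]), GRH for primes in progressions, and a short Dirichlet series to remove the harmonic weights. The endpoint term responsible for the symplectic density already occurs in [ILS1, (92)].

(D). That the jump of $\hat W$ at $1$ is interpolated by a function of $p/Q$ is the theme of work on murmurations by Sarnak [Sa] and Zubrilina [Zu]. For quadratic characters, a sum of dilates resembling ours occurs in [LOP], following Rubinstein and Sarnak. The non-diagonal term for $\mathcal F_K^\pm$ with harmonic weights is analyzed further in [DFS] and [KL], and the latter contains the simplest case of our Euler product. An additional average over the level permits larger support [CLM].

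## 2 Averaging over the families

### 2.1 Preliminaries

We treat the families together, with the following parameters.

| family | $r$ | $\epsilon$ | $\kappa$ | $Q$ |
|---|---|---|---|---|
| $\mathcal F_K^\pm$ | $1$ | $\pm1$ | $\pm\frac12$ | $K^2$ |
| $\mathcal F_N^\pm$ | $1$ | $\pm1$ | $\pm\frac12$ | $N$ |
| $\mathcal F_{\mathrm{sym}^2}$ | $2$ | $0$ | $-\frac12$ | $K^2$ |

In the first and third families $N=1$, and until the last step only weights $k\asymp K$ occur. We may take $\phi$ real. By Plancherel's theorem, the limit asserted in Theorem 1 is

$$I(\phi)=\hat\phi(0)-\frac{(-1)^r}{2}\phi(0)-2\kappa\int_1^\infty\hat\phi(\xi)\,d\xi.\tag{2}$$

Choose $1<\sigma<1+1/r$ with $\hat\phi$ supported in $[-\sigma,\sigma]$. Put $P=Q^\sigma$ and $\eta=(r+1-r\sigma)/2>0$, so that

$$P^{1/2}Q^{-1}\le P^{r/2}Q^{-(r+1)/2}=Q^{-\eta}.\tag{3}$$

Fix $\delta>0$, sufficiently small in terms of $\eta$. We write $X\lesssim Y$ if $X\ll Q^{C\delta}Y$ for an absolute constant $C$. Implied constants may depend on $\phi,\sigma,\delta$, on the cutoff $h$ below, and on $k$ when it is fixed.

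We use the following classical results.

*The Petersson formula.* Write a cusp form on $\Gamma_0(N)$ as $f(z)=\sum\lambda_f(u)u^{(k-1)/2}e(uz)$. Let $\|f\|^2=\int_{\Gamma_0(N)\backslash\mathbf H}|f|^2y^{k-2}dx\,dy$ and $\omega_f=\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$. Summing over any orthogonal basis, we have [IK, Ch. 14]

$$\Delta(u,v):=\sum_f\omega_f\overline{\lambda_f(u)}\lambda_f(v)=\mathbf 1_{u=v}+2\pi i^k\sum_{N\mid c}\frac{S(u,v;c)}{c}J_{k-1}\Big(\frac{4\pi\sqrt{uv}}c\Big).\tag{4}$$

Weil's bound is $|S(u,v;c)|\le\tau(c)(u,v,c)^{1/2}c^{1/2}$ [IK, Ch. 11]. For newforms, Deligne's bound is $|\lambda_f(u)|\le\tau(u)$ [De]. The Bessel function satisfies [Wa]

$$J_{k-1}(0)=0,\qquad|J_{k-1}'|\le1,\qquad\int_0^xJ_{k-1}(t)\,dt=1+O_k(x^{-1/2}).\tag{5}$$

*The harmonic weights.* For a newform $f$ let $Z_f(s)=\sum_{(\ell,N)=1}\lambda_f(\ell^2)\ell^{-s}$. Apart from the Euler factor at $N$, this is $L(s,\mathrm{sym}^2f)/\zeta(2s)$, and the numerator is entire [Sh]. The Rankin–Selberg formula for $\|f\|^2$ reads

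$$\omega_fZ_f(1)=\frac{12}{(k-1)N}.\tag{6}$$

GRH implies the Lindelöf bound $Z_f(s)\ll_\alpha(Q|s|)^\alpha$ for $\Re s\ge\frac34$ and all $\alpha>0$ [IK, Ch. 5]. Perron's formula, with the contour moved to this line, gives

$$Z_f(1)=\sum_{\ell\le Q^{\delta/2}}\frac{\lambda_f(\ell^2)}{\ell}+O(Q^{-\delta/10}).\tag{7}$$

*Primes.* Under GRH, for $\chi \bmod c$ and $x\ge1$, we have [IK, Ch. 5]

$$\sum_{p\le x}\chi(p)\log p=\mathbf 1_{\chi=\chi_0}\,x+O\big(\sqrt x\log^2(2cx)\big).\tag{8}$$

*The explicit formula.* Define $D_Q(F,\phi)$ by (1) with $Q$ in place of $c_F$, and put

$$\Phi(t)=\frac1{\log Q}\,\hat\phi\Big(\frac{\log t}{\log Q}\Big).$$

Let $s_F(p^j)$ be the sum of the $j$-th powers of the local roots of $F$ at $p$. The explicit formula [IK, Ch. 5] and Stirling's formula give

$$D_Q(F,\phi)=\hat\phi(0)-2\sum_{p}\sum_{j\ge1}\frac{\log p}{p^{j/2}}\Phi(p^j)s_F(p^j)+O\Big(\frac1{\log Q}\Big).$$

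The terms with $j\ge3$ or $p=N$ are absorbed by the error. For $p\ne N$ the Hecke relations give

$$s_F(p)=\lambda_f(p^r),\qquad s_F(p^2)=\lambda_f(p^{2r})-(r-1)\lambda_f(p^r)+(-1)^r.$$

Summing the constant $(-1)^r$ by Mertens' theorem, we get

$$D_Q(F,\phi)=\hat\phi(0)-\frac{(-1)^r}2\phi(0)-2\mathcal P_f+O\Big(\frac1{\log Q}\Big),\tag{9}$$

$$\mathcal P_f=\sum_{p\ne N}\frac{\log p}{\sqrt p}\Phi(p)\lambda_f(p^r)+\sum_{p\ne N}\frac{\log p}{p}\Phi(p^2)\big(\lambda_f(p^{2r})-(r-1)\lambda_f(p^r)\big).\tag{10}$$

The $\gamma$ are real, and $O(\log(Q(2+|t|)))$ of them lie in $[t,t+1]$. Hence $D_Q(F,\phi)\ll\log Q$, and so $\mathcal P_f\ll\log Q$.

### 2.2 A common trace formula

Fix $h\ge0$ in $C_0^\infty(0,\infty)$ with $\int h=1$. For large weight and large level respectively, define

$$A[X_f]=\frac2K\sum_{k\text{ even}}h\Big(\frac{k-1}K\Big)\sum_{f\in H_k^*(1)}(1+\epsilon\epsilon_f)\omega_fX_f,\qquad A[X_f]=\sum_{f\in H_k^*(N)}(1+\epsilon\epsilon_f)\omega_fX_f.$$

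From now on $n$ is a positive integer with $n\le Q^\delta$. All estimates are uniform in $n$, which we often omit from the notation. Put

$$T_c(m)=\begin{cases}S(\bar Nm,n;c)&\text{if }r=1,\\ S(m^2,n^2;c)\,e(2mn/c)&\text{if }r=2.\end{cases}$$

Here $\bar N$ is the inverse of $N$ modulo $c$ if $(c,N)=1$, and $\bar N=1$ otherwise. The function $T_c$ has period $c$, and Weil's bound gives, for all $m$,

$$T_c(m)\lesssim c^{1/2+\delta}.\tag{11}$$

For the three families, in order, let $g(x)$ be

$$2\pi\epsilon\,h(4\pi x),\qquad 2\pi\epsilon\,J_{k-1}(4\pi x),\qquad\frac{1+i}{\sqrt x}\int_0^\infty h(u)e^{iu^2/(8\pi x)}\,du.\tag{12}$$

Finally, set

$$B(m)=\frac1{\sqrt Q}\,\Re\sum_{c\ge1}\frac{T_c(m)}c\,g\Big(\frac{(mn/Q)^{r/2}}c\Big),\qquad B_0(m)=2\pi i^k\sum_{N\mid c}\frac{T_c(m)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big),$$

except that $B_0=0$ for the two families of large weight.

**Proposition 1.** In each case $g$ is $C^1$ on $[0,\infty)$, with $g(0)=0$ and $g'$ bounded. For $m\le P$ coprime to $N$,

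$$A[\lambda_f(m^r)\lambda_f(n^r)]-\mathbf 1_{m=n}-B(m)-B_0(m)\lesssim Q^{-1}.\tag{13}$$

We prove this in the next two subsections. Since $g(x)\ll x$, it follows from (3), (5) and (11) that $B(m),B_0(m)\lesssim Q^{-\eta}$ for every $m\le P$. In particular, for $m$ as in the proposition,

$$A[\lambda_f(m^r)\lambda_f(n^r)]-\mathbf 1_{m=n}\lesssim Q^{-\eta}.\tag{14}$$

### 2.3 Large weight

By (4), the average in (13) equals $\mathbf 1_{m=n}(1+O(K^{-2}))$ plus

$$\frac{2\pi}K\sum_{c\ge1}\frac{S(m^r,n^r;c)}c\cdot2\sum_{k\text{ even}}(\epsilon+i^k)\,h\Big(\frac{k-1}K\Big)J_{k-1}(x),\qquad x=\frac{4\pi(mn)^{r/2}}c.\tag{15}$$

Fourier inversion provides Schwartz functions $h_{\sin},h_{\cos}$ such that, for $u\ge0$,

$$h(u)=\int_0^\infty h_{\sin}(t)\sin(ut)\,dt=\int_0^\infty h_{\cos}(t)\cos(ut)\,dt.$$

Jacobi's expansions [Wa, §2.22], in which $k$ runs over the positive even integers, are

$$2\sum_kJ_{k-1}(x)\sin((k-1)\theta)=\sin(x\sin\theta),\qquad2\sum_ki^kJ_{k-1}(x)\cos((k-1)\theta)=-\sin(x\cos\theta).$$

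Put $\theta=t/K$, and integrate these against $h_{\sin}$ and $h_{\cos}$ respectively. Since $\sin\theta=\theta+O(\theta^3)$ and $\cos\theta=1-\theta^2/2+O(\theta^4)$, we obtain

$$2\sum_kh\Big(\frac{k-1}K\Big)J_{k-1}(x)=h\Big(\frac xK\Big)+O\Big(\frac x{K^3}\Big),\tag{16}$$

$$2\sum_ki^kh\Big(\frac{k-1}K\Big)J_{k-1}(x)=\Re\Big(ie^{ix}V\Big(\frac x{K^2}\Big)\Big)+O\Big(\frac x{K^4}\Big).\tag{17}$$

Here, by the formula for the Fourier transform of a Gaussian,

$$V(y)=\int_0^\infty h_{\cos}(t)e^{-iyt^2/2}\,dt=\frac{1-i}{\sqrt{\pi y}}\int_0^\infty h(u)e^{iu^2/(2y)}\,du.$$

The first expression shows that $V(0)=h(0)=0$ and that $V'$ is bounded. The second shows, by partial integration, that $V(y)\ll_jy^j$ for every $j\ge1$. The third function in (12) is $2\pi iV(4\pi x)$. Together with (5), this proves the assertions about $g$.

If $r=1$, then $x/K^2\ll Q^{-\eta/2}$, so all of (17) is $O(x/K^3)$. The main term of (16) turns (15) into $B(m)$. If $r=2$, then $\epsilon=0$ and $e^{ix}=e(2mn/c)$, so the main term of (17) gives $B(m)$.

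In both cases the remaining error is $O(xK^{-r-2})$. By Weil's bound it contributes $\lesssim P^{r/2}K^{-r-3}\le Q^{-1}$ to (15). This proves (13) for large weight.

### 2.4 Large level

A newform of prime level satisfies $\epsilon_f\lambda_f(n)=-i^k\sqrt N\lambda_f(Nn)$ [AL]. Hence $A[\lambda_f(m)\lambda_f(n)]$ is the contribution of the newforms to

$$\Delta(m,n)-\epsilon i^k\sqrt N\,\Delta(m,Nn).\tag{18}$$

The old space is an orthogonal sum of $O(1)$ planes, each spanned by some $f\in H_k^*(1)$ and $f_1(z)=N^{k/2}f(Nz)$. On $\Gamma_0(N)$ we have $\|f_1\|^2=\|f\|^2\asymp N$. The trace of $f_1$ down to level one is $\sqrt N\lambda_f(N)f$, by the definition of the $N$-th Hecke operator. Therefore

$$f_2=f-\frac{\sqrt N\lambda_f(N)}{N+1}f_1$$

is orthogonal to $f_1$, and $\omega_{f_2}\ll1/N$. Now $\lambda_{f_1}(m)=0$, the coefficients of $f_2$ and $f$ agree at $m$ and $n$, and $\lambda_{f_2}(Nn)=\lambda_f(Nn)/(N+1)$. So the oldforms contribute $\lesssim1/N$ to (18).

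By (4), the first term of (18) is $\mathbf 1_{m=n}+B_0(m)$, and the rest is

$$\frac1{\sqrt N}\sum_{c\ge1}\frac{-S(m,Nn;Nc)}c\,g\Big(\frac{\sqrt{mn/N}}c\Big).$$

If $N\nmid c$, then $S(m,Nn;Nc)=S(\bar cm,0;N)\,S(\bar Nm,n;c)=-T_c(m)$. If $N\mid c$, both $S(m,Nn;Nc)$ and $T_c(m)$ are $\lesssim N^{1/2}c^{1/2+\delta}$. Making the same replacement in these terms therefore costs

$$\lesssim\sqrt{P/N}\sum_{N\mid c}c^{-3/2+\delta}\lesssim\sqrt P\,N^{-2}\le N^{-1}.$$

What results is $B(m)$. This completes the proof of Proposition 1. □

## 3 The non-diagonal term

### 3.1 The sum over primes

Let $a(c)$ be the mean of $T_c$ over the reduced residue classes modulo $c$.

**Proposition 2.** Suppose that $|v(t)|+t|v'(t)|\le U$ on $[1,P]$. Then, uniformly for $c\ge1$,

$$\sum_{p\le P}\frac{\log p}{\sqrt p}T_c(p)v(p)-a(c)\int_1^Pv(t)\frac{dt}{\sqrt t}\lesssim Uc^{1-\delta}.$$

**Proof.** For $1\le x\le P$ put

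$$E(x)=\sum_{z\bmod c}\bigg|\sum_{\substack{p\le x\\p\equiv z\ (c)}}\log p-\mathbf 1_{(z,c)=1}\frac x{\varphi(c)}\bigg|.$$

The non-reduced classes contribute at most $\log c$. For the others, Cauchy's inequality, orthogonality of characters and (8) give the classical bound $E(x)\ll\sqrt{cx}\log^2(2cx)$. Trivially also $E(x)\ll x$. The geometric mean of these two bounds, with weights $1-6\delta$ and $6\delta$, gives $E(x)\lesssim c^{1/2-2\delta}\sqrt x$. By (11),

$$\sum_{p\le x}T_c(p)\log p-a(c)x\lesssim c^{1-\delta}\sqrt x.$$

The proposition follows by partial summation. □

### 3.2 The arithmetic factor

**Proposition 3.** The numbers $a(c)$ are real, and $|a(c)|\le1$ if $r=1$. There are real numbers $b(d)$, depending on $n$, such that

$$\frac{a(c)}c=\sum_{d\nu^r=c}\frac{b(d)}{d^{1/r}}\,\nu^{r-3},\tag{19}$$

$$\sum_db(d)=\mathbf 1_{n=1},\qquad\sum_d|b(d)|\log(2nd)\ll n^{1/4}.\tag{20}$$

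**Proof.** The unit $\bar N$ does not affect the mean, so we drop it. Write $S(m^r,n^r;c)=\sum_u^*e((m^r\bar u+n^ru)/c)$, and substitute $m=u^{2/r}z$ in the sum over reduced classes $m$. (Such rescalings are familiar from moments of symmetric squares; see for instance [Li].) For both values of $r$ we get an average of Ramanujan sums:

$$a(c)=\frac1{\varphi(c)}\sum_{z\bmod c}^*\ \sum_{u\bmod c}^*e\Big(\frac{u(z+n)^r}c\Big)=\sum_{d\mid c}\mu(c/d)\,d\,q(d).$$

Here $q(d)$ is the proportion of reduced classes $z\bmod d$ with $d\mid(z+n)^r$. The function $q$ is multiplicative, and hence so is $a$. For $j\ge1$ we have $q(p^j)=0$ if $p\mid n$, and $q(p^j)=1/\varphi(p^{\lceil j/r\rceil})$ otherwise.

It follows that $a(p^j)=\mu(p^j)$ if $p\mid n$. If $p\nmid n$, then $a(p)=1/(p-1)$. For such $p$ and $j\ge2$ we have $a(p^j)=0$, except that $a(p^j)=p^{j/2}$ when $r=2$ and $j$ is even. This proves the first assertions.

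Define a multiplicative function $b$ by

$$\sum_{j\ge0}b(p^j)X^j=(1-p^{r-2}X^r)\sum_{j\ge0}a(p^j)p^{j(1/r-1)}X^j.$$

This says that $a(c)c^{1/r-1}=\sum_{d\nu^r=c}b(d)\nu^{r-2}$, which is (19). Inserting the values of $a(p^j)$, we find

$$\sum_{j\ge0}b(p^j)X^j=\begin{cases}1+\dfrac{X(1-X^r)}{p^{1/r}(p-1)}&\text{if }p\nmid n,\\[2ex](1-X^r)(1-p^{-1/r}X)&\text{if }p\mid n.\end{cases}\tag{21}$$

Consequently

$$\sum_d|b(d)|d^{1/10}\le\prod_p\big(1+O(p^{-6/5})\big)\prod_{p\mid n}4p^{1/5}\ll\tau(n)^2n^{1/5},$$

which gives the bound in (20). At $X=1$ the two polynomials in (21) equal $1$ and $0$, which gives the identity. □

### 3.3 The analytic factor

Define, for $y>0$,

$$M(y)=\sqrt y\,\sum_{\nu\ge1}\nu^{r-3}\,\Re g\big(y^{r/2}/\nu^r\big).$$

This function depends on neither $n$ nor $Q$. Since $g(x)\ll x$, we have $M(y)\ll y^{(r+1)/2}$. By (19), with absolute convergence throughout,

$$\sqrt y\,\sum_{c\ge1}\frac{a(c)}c\,\Re g\big(y^{r/2}/c\big)=\sum_{d\ge1}b(d)\,M\big(y/d^{2/r}\big).\tag{22}$$

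We now show that all the dilates of $M$ contribute the same main term.

**Proposition 4.** Uniformly for $\beta>0$,

$$\int_1^\infty\Phi(t)M\Big(\frac{\beta t}Q\Big)\frac{dt}t=\kappa\int_1^\infty\hat\phi(\xi)\,d\xi+O\Big(\frac{1+|\log\beta|}{\log Q}\Big).$$

**Proof.** Write $\log^+Y=\max(\log Y,0)$. We claim that, for all $Y>0$,

$$\int_0^YM(y)\frac{dy}y=\kappa\log^+Y+O(1).\tag{23}$$

Suppose that $r=1$, and put $G(x)=\int_0^xg$. Then $G(x)\ll x^2$, and $G(x)=\kappa+O(x^{-1/2})$ by $\int h=1$ or by (5). The left side of (23) is

$$2\sum_{\nu\ge1}\frac1\nu G\Big(\frac{\sqrt Y}\nu\Big)=2\kappa\sum_{\nu\le\sqrt Y}\frac1\nu+O\bigg(\sum_{\nu\le\sqrt Y}\frac{Y^{-1/4}}{\sqrt\nu}+\sum_{\nu>\sqrt Y}\frac Y{\nu^3}\bigg)=\kappa\log^+Y+O(1).$$

Suppose that $r=2$. By (12),

$$M(y)=\sum_{\nu\ge1}w\Big(\frac\nu{\sqrt y}\Big),\qquad w(v)=\int_0^\infty h(u)\Big(\cos\frac{u^2v^2}{8\pi}-\sin\frac{u^2v^2}{8\pi}\Big)du.$$

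The function $w$ is Schwartz, and $w(0)=1$. Also $\int_0^\infty w=0$, because the Fresnel integrals $\int_0^\infty\cos(t^2)\,dt$ and $\int_0^\infty\sin(t^2)\,dt$ are equal. The trapezoidal rule gives

$$M(y)=\sqrt y\int_0^\infty w-\frac{w(0)}2+O\Big(y^{-1/2}\int_0^\infty|w''|\Big)=-\frac12+O(y^{-1/2}).$$

We use this for $y\ge1$, and $M(y)\ll y^{3/2}$ for $y\le1$. This proves (23).

By (23), the function

$$R(t)=\int_0^{\beta t/Q}M(y)\frac{dy}y-\kappa\log^+\frac tQ$$

is $O(1+|\log\beta|)$. The integral in the proposition equals

$$\kappa\int_Q^\infty\Phi(t)\frac{dt}t+\int_1^\infty\Phi\,dR.$$

The first term is the stated main term. The second is bounded by partial integration, since $|\Phi(1)|+\int_1^\infty|\Phi'|\ll1/\log Q$. □

### 3.4 The twisted average

**Proposition 5.** For $n\le Q^\delta$,

$$A[\lambda_f(n^r)\mathcal P_f]=\mathbf 1_{n=1}\,\kappa\int_1^\infty\hat\phi(\xi)\,d\xi+O\Big(\frac{n^{-1/4}}{\log Q}\Big).$$

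**Proof.** Since $\delta$ is small, any error $\lesssim Q^{-\eta}$ is acceptable.

Apply (13) to the first sum in (10), and (14) with $m=p^2$ and $m=p$ to the second. Diagonal terms occur only when $n=p$ or $n=p^2$. They contribute $O(n^{-1/2}\log n/\log Q)$. The errors in (13) and (14) contribute $\lesssim\sqrt P/Q+Q^{-\eta}\ll Q^{-\eta}$. Restoring the term $p=N$ costs $\lesssim Q^{-\eta}$. We are left with

$$\sum_p\frac{\log p}{\sqrt p}\Phi(p)\big(B(p)+B_0(p)\big).$$

For $B_0$, which occurs only for large level, use Proposition 2 with $v(t)=\Phi(t)J_{k-1}(4\pi\sqrt{nt}/c)$. By (5) we may take $U\lesssim\sqrt P/c$. Since $|a(c)|\le1$, the total contribution of $B_0$ is

$$\lesssim\sum_{N\mid c}\frac{\sqrt P}{c^2}\big(\sqrt P+c^{1-\delta}\big)\ll\frac P{N^2}+\frac{\sqrt P}N\ll Q^{-\eta}.$$

For $B$, use Proposition 2 with $v(t)=\Phi(t)g((nt/Q)^{r/2}/c)$. Since $g(0)=0$ and $g'$ is bounded, we may take $U\lesssim(P/Q)^{r/2}/c$. The errors add up to

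$$\lesssim Q^{-1/2}(P/Q)^{r/2}\sum_{c\ge1}c^{-1-\delta}\ll Q^{-\eta}.$$

By (22) with $y=nt/Q$, the main terms add up to exactly

$$\frac1{\sqrt n}\sum_{d\ge1}b(d)\int_1^\infty\Phi(t)M\Big(\frac{nt}{d^{2/r}Q}\Big)\frac{dt}t.$$

Proposition 4 and (20) finish the proof. □

## 4 Proof of Theorem 1

We first remove the harmonic weights. By (14), $A[1]\ll1$. Insert (7), and write $\ell^2=n^r$, so that $\ell\le n\le Q^\delta$. Then (14) with $m=1$ gives

$$A[Z_f(1)]=1+o(1).$$

In the same way Proposition 5, the bound $\mathcal P_f\ll\log Q$ and the convergence of $\sum\ell^{-5/4}$ give

$$A[Z_f(1)\mathcal P_f]=\kappa\int_1^\infty\hat\phi(\xi)\,d\xi+O\Big(\frac1{\log Q}\Big).$$

Comparing (9) with (2), we conclude that

$$A\big[Z_f(1)\big(D_Q(F,\phi)-I(\phi)\big)\big]=o(1).\tag{24}$$

For $\mathcal F_N^\pm$ we have $D_Q=D$, and by (6) all members of the family have the same weight in (24). Dividing by $A[Z_f(1)]$ proves Theorem 1 for this family.

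For the other two families, apply (24) with a multiple of $uh(u)$ in place of $h(u)$. By (6), for every $h\ge0$ in $C_0^\infty(0,\infty)$,

$$\sum_fh\Big(\frac{k-1}K\Big)\big(D_Q(F,\phi)-I(\phi)\big)=o(K^2).\tag{25}$$

The sum is over the level one forms of all weights, with the prescribed sign if $r=1$. It remains to remove $h$ and to replace $Q$ by $c_F$. Both steps follow from positivity.

Put $\phi^*(x)=\sup_{|y|\ge|x|/2}(|\phi(y)|+|y\phi'(y)|)$. This function decays rapidly and is nonincreasing in $|x|$. Take an even Schwartz function $\psi_0\ge0$ with $\psi_0\ge1$ on $[-1,1]$ and $\hat\psi_0$ supported in $(-1,1)$. Then

$$\psi=\phi^**\psi_0+\phi^*(0)\psi_0$$

is an admissible test function in (25), and $\psi\ge\phi^*$. Since the $\gamma$ are real,

$$|D_Q(F,\phi)|\le D_Q(F,\psi).\tag{26}$$

Moreover $|\phi(\lambda x)-\phi(x)|\le\psi(x)\log(1/\lambda)$ for $\frac12\le\lambda\le1$. Taking $\lambda=\log k/\log K$ gives

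$$D(F,\phi)-D_Q(F,\phi)\ll\frac{D_Q(F,\psi)}{\log K}\qquad(K/2<k\le K).\tag{27}$$

Given $\alpha>0$, choose smooth $h,h_1\ge0$ supported in $[\frac14,2]$, with $\int h_1\le\alpha$, such that for large $K$

$$\Big|\mathbf 1_{K/2<k\le K}-h\Big(\frac{k-1}K\Big)\Big|\le h_1\Big(\frac{k-1}K\Big).$$

Recall that $\#H_k^*(1)=k/12+O(1)$. By (26), and by (25) applied to $h_1$ and $\psi$, passing to the sharp cutoff in (25) costs $O(\alpha K^2)+o(K^2)$. The first implied constant depends only on $\phi$. By (27), and by (25) for $\psi$, replacing $D_Q$ with $D$ then costs $O(K^2/\log K)$. As $\alpha$ is arbitrary,

$$\sum_{f:\ K/2<k\le K}\big(D(F,\phi)-I(\phi)\big)=o(K^2).$$

Add these estimates for $K,K/2,K/4,\dots$ and divide by $\#\mathcal F\asymp K^2$. This completes the proof of Theorem 1. □
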